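\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\rt}{\mathrm{rt}}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Duality on partial compactifications]{Poincar\'e duality on partial compactifications of moduli spaces of curves}
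\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri and Yang introduced two chains of partial compactifications of the moduli space of curves. We decide whether the tautological ring is Gorenstein for every intermediate space in the first chain, and for all but eight intermediate spaces in the second. We also give a negative answer to their question about the pairing in degrees below the genus.
\end{abstract}

\maketitle

Conjectures of Faber type ask that the tautological ring of a moduli space $\M$ of curves be \emph{Gorenstein}. This means that two properties hold for some integer $d$.
\begin{description}
\item[Socle] $R^d(\M)\cong\Q$, and $R^j(\M)=0$ for $j>d$.
\item[Poincar\'e duality] The space $\Ker^j(\M)=\{\alpha\in R^j(\M):\alpha\cdot R^{d-j}(\M)=0\}$ is zero for all $j$.
\end{description}

Let $g\ge2$. Cavalieri and Yang \cite{CY} examined these properties for two chains of open subsets of $\Mb_{g,n}$. The space $\M^{\lambda_i}_{g,n}$ consists of the curves whose components have total geometric genus at least $i$. The space $\M^{\ch_{2i-1}}_{g,n}$ consists of the curves with some component of geometric genus at least $i$. They proved the socle property, with $d=3g-3+n-i$ and $d=3g-2+n-2i$ respectively.

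For $i=1$ the two spaces agree, and they showed that the ring is Gorenstein exactly when $(g,n)=(2,0)$. For $2\le i\le g-1$ they showed that duality fails on $\M^{\lambda_i}_{g,n}$ for $n\gg0$, assuming when $i\geq 3$ that a tautological restriction sequence is exact. We remove both the exactness hypothesis and the condition on $n$, and we treat the second chain as well.

\begin{proposition}\label{p:lambda}
Let $1\le i\le g-1$ and $n\ge0$. The ring $R^*(\M^{\lambda_i}_{g,n})$ is Gorenstein if and only if $(g,n)=(2,0)$. If $i\ge2$, then $\Ker^j(\M^{\lambda_i}_{g,n})\ne0$ for every $j$ with $g-i+2\le j\le d-1$.
\end{proposition}

\begin{proposition}\label{p:ch}
Let $2\le i\le g-1$ with $(g,i)\ne(3,2),(4,3)$. Then $\Ker^{d-2}(\M^{\ch_{2i-1}}_{g,n})\neq0$ for every $n\ge0$.
\end{proposition}

The two excluded pairs are true exceptions.

\begin{proposition}\label{p:low}
The ring $R^*(\M^{\ch_3}_{3,n})$ is Gorenstein if and only if $n\le5$. The ring $R^*(\M^{\ch_5}_{4,n})$ is Gorenstein for $n=0$ and is not Gorenstein for $n\ge9$.
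\end{proposition}

The paper \cite{CY} ends by asking whether $\Ker^j(\M^{\lambda_i}_{g,n})=0$ for $j\le g-1$. Proposition~\ref{p:lambda} gives:

\begin{corollary}
The answer is negative for all $3\le i\le g-1$ and all $n\ge0$. For $i=g-1$ there is already a kernel in degree $3$.
\end{corollary}

The later work known to us concerns $\Mb_{g,n}$ itself and the extremal case $i=g$, where the two spaces are $\M^{\ct}_{g,n}$ and $\M^{\rt}_{g,n}$. Duality fails on $\Mb_{g,n}$ for $2g+n\ge24$, by Petersen--Tommasi \cite{PT} and Canning \cite{Ca}. It fails on $\M^{\ct}_{g,n}$ for $2g+n\ge12$, by Petersen \cite{P} and Canning--Larson--Schmitt \cite{CLS}. The kernel in $R^5(\M_6^{\ct})$ found in \cite{CLS} already answers the question above for $i=g$. Pixton \cite{Pi} has shown that duality fails on $\M_{25}$.

\begin{remark}
For $i\le g-1$, the only cases we do not decide are the eight spaces $\M^{\ch_5}_{4,n}$ with $1\le n\le8$.
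\end{remark}

\begin{remark}
Several ideas below come from earlier work. The link between duality and divisibility by the evaluation class appears in Faber's note \cite{F3} on a conjecture of Hain and Looijenga. Our use of test surfaces follows \cite{F1}. Petersen, Tavakol and Yin \cite{PTY} proposed studying tautological classes through intersection cohomology of local systems. The role of product loci and cusp forms was discovered in genus $2$ by Petersen \cite{P}, and product loci are used to construct kernel classes in compact type in \cite{COP,C+}.
\end{remark}

Notation and two reduction steps are collected in \S\ref{s:back}. Propositions \ref{p:lambda} and \ref{p:ch} are proved in \S\ref{s:lambda} and \S\ref{s:ch}. Proposition \ref{p:low} is prepared in \S\ref{s:local} and proved in \S\ref{s:low}.

\section{Background}\label{s:back}

We work over $\mathbb C$ with rational Chow groups, and we abbreviate $\lambda=\lambda_1$. Decorated strata classes are multiplied by the rules of \cite[Appendix A]{GP}. For a tautological class on a product of spaces of stable curves, $\alpha\equiv0$ means that $\alpha$ pairs to zero with all tautological classes. This condition is preserved by tautological multiples, and by pullback and pushforward along gluing and forgetful maps.

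Let $e_i$ be $\lambda_i$ or $\ch_{2i-1}$, according to the chain, and put $r=\deg e_{i+1}-\deg e_i$. By \cite{CY}, the class $e_i$ vanishes on every stratum outside $\M^{e_i}_{g,n}$, and integration against $e_i$ identifies the socle with $\Q$. Hence a class lies in $\Ker^*$ exactly when a tautological extension $\alpha$ of it satisfies $\alpha e_i\equiv0$.

In genus $h$ the class $\ch_{2h-1}$ is a nonzero multiple of $\lambda_h\lambda_{h-1}$. We use two Hodge integrals \cite{FP,LX}:
\begin{equation}\label{e:hodge}
\int_{\Mb_{h,k}}\psi_1^{2h-3+k}\lambda_h>0,\qquad
\int_{\Mb_{h,k}}\psi_1^{d_1}\cdots\psi_k^{d_k}\lambda_h\lambda_{h-1}=C_h\frac{(2h-3+k)!}{\prod(2d_j-1)!!}.
\end{equation}
In the second, $C_h>0$, all $d_j\ge1$, and $\sum d_j=h-2+k$.

\begin{lemma}\label{l:points}
If $\Ker^j(\M^{e_i}_{g,n})\neq0$, then $\Ker^j(\M^{e_i}_{g,n+1})$ and $\Ker^{j+1}(\M^{e_i}_{g,n+1})$ are nonzero.
\end{lemma}
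\begin{proof}
The forgetful map $\pi$ between these spaces is proper. If $\alpha$ is in the kernel, so are $\pi^*\alpha$ and $\psi_{n+1}\pi^*\alpha$. The latter pushes forward to $(2g-2+n)\alpha$.
\end{proof}

\begin{lemma}\label{l:div}
Suppose $\Ker^{d-r}(\M^{e_i}_{g,0})=0$. Then for each $g'$ with $i<g'\le g$ there is a class $\epsilon\in R^r(\Mb_{g'})$ such that $\epsilon e_i\equiv e_{i+1}\not\equiv0$.
\end{lemma}
\begin{proof}
Since $e_{i+1}$ vanishes outside $\M^{e_i}_{g,0}$, integration against it is a linear form on $R^{d-r}(\M^{e_i}_{g,0})$. By hypothesis every such form is represented by an element of $R^r$. This settles $g'=g$. To lower the genus, pull the relation back to $\Mb_{g'-1,2}$, multiply by $\psi_1\psi_2$, and push forward to $\Mb_{g'-1}$.
\end{proof}

For $h\geq2$ let $\C_h$ be the universal curve over $\M_h$, with relative canonical class $K$. On $\C_h^2=\M^{\rt}_{h,2}$ let $\Delta$ be the diagonal and put $s=K_1+K_2+2\Delta$, so that $s\Delta=0$. The space
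\[
V=\M^{\ch_{2h-1}}_{h+1,0}
\]
is the union of $\M_{h+1}$ and the two divisors $\Delta_0=[\C_h^2/S_2]$ and $\Delta_1=\C_h\times\Mb_{1,1}$. Let $x$ be the class $\lambda$ on $\Mb_{1,1}$. Then $(\lambda,\delta_0,\delta_1)$ pulls back to
\begin{equation}\label{e:pull}
(\lambda,\,-s,\,\Delta)\ \text{ on }\C_h^2,\qquad(\lambda+x,\,12x,\,-K-x)\ \text{ on }\Delta_1.
\end{equation}
Testing on curves in $C\times C$ and on $\Mb_{1,1}$ shows that no nontrivial combination of $\lambda,\delta_0,\delta_1$ lies in $\Ker^1(V)$. On $\C_h$, $\C_h^2$ and $\Delta_1$ we write $\alpha\sim0$ when $\alpha\lambda_h\lambda_{h-1}\equiv0$.

\section{Failure of Poincar\'e duality for $\M^{\lambda_i}_{g,n}$}\label{s:lambda}

Classes killed by $\lambda_i$ are easy to write down. The difficulty is to show that they survive restriction to the open set. We pair them with a class which vanishes on the complement but is not a multiple of $\lambda_i$. This needs no information about the kernel of the restriction map.

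Let $\rho\in R^2(\Mb_{2,1})$ be the pushforward of $\lambda\otimes1-1\otimes\lambda$ from $\Mb_{1,2}\times\Mb_{1,1}$. Up to a scalar this is the genus $2$ class of \cite{CY}. Put $t=\psi\kappa_1-3\psi^2\in R^2(\Mb_{2,1})$.

\begin{lemma}\label{l:rho}
We have $\lambda_1\rho=\lambda_2\rho=0$ and $\int t\rho\ne0$. The class $t$ vanishes on the locus of curves with only rational components.
\end{lemma}
\begin{proof}
The first claim holds because $\lambda^2=0$ in genus $1$. On $\Mb_{1,2}$ the classes $\psi_1\lambda$, $\psi_1\kappa_1$, $\psi_1^2$ have degrees $\frac1{24},\frac2{24},\frac1{24}$. Hence $\int t\rho=(1-2+3)/24^2$. The locus in the last claim is the image of $\Mb_{0,5}$, where $\int\psi_1\kappa_1=3$ and $\int\psi_1^2=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lambda}]
The case $i=1$ is \cite[Proposition 2 and Remark 3]{CY}. Let $i\ge2$. By Lemma \ref{l:points} we may take $n=0$.

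\emph{Degrees $g-i+2\le j\le d-2$.} This range is empty unless $g\ge4$. Write $j=g-i+2+a$ with $0\le a\le2g-7$, and consider the gluing maps
\[
\xi\colon\Mb_{2,1}\times\Mb_{g-2,1}\to\Mb_g,\qquad \zeta\colon\Mb_{i-1,\,2(g-i)-1}\to\Mb_{g-2,1}.
\]
Set
\[
\alpha=\xi_*(\rho\otimes\psi^a\zeta_*1)\in R^j(\Mb_g),\qquad
\Phi(\beta)=\int\xi^*\beta\cdot(t\otimes\psi^{2g-7-a}\lambda_{i-1}).
\]
Since $\zeta^*\lambda_i=0$, Lemma \ref{l:rho} gives $\lambda_i\alpha=0$.

Suppose a curve in the image of $\xi$ has total geometric genus less than $i$. Then either its first part has only rational components, or its second part has total geometric genus less than $i-1$. The class $t$ vanishes on the first locus and $\lambda_{i-1}$ on the second. So $\Phi$ kills every Chow class supported outside $\M^{\lambda_i}_{g,0}$, and it suffices to prove $\Phi(\alpha)\ne0$.

The class $\xi^*\alpha$ has two terms. In the first, the genus $2$ parts carrying $t$ and $\rho$ coincide. The excess class is $-\psi\otimes1-1\otimes\psi$, so the contribution is
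\[
-\int t\rho\cdot\int_{\Mb_{i-1,\,2(g-i)-1}}\psi_1^{2g-6}\lambda_{i-1}.
\]
This is nonzero by \eqref{e:hodge}.

In the second term, $t$ and $\rho$ lie on different tails. These are joined by a middle curve of genus $g-4$, which is absent if $g=4$. Since $\rho$ kills $\lambda_1$ and $\lambda_2$, all of $\lambda_{i-1}$ must lie on the middle curve. In particular the term is zero for $g=4$. The class $\zeta_*1$ is supported where the middle curve and the tail carrying $t$ together have total geometric genus at most $i-1$. On each component of that locus either $\lambda_{i-1}$ or $t$ vanishes. So this term contributes zero.

\emph{Degree $d-1$.} If $\Ker^{d-1}=0$, Lemma \ref{l:div} gives a divisor $\epsilon=c\lambda+\sum b_h\delta_h$ on $\Mb_{i+1}$ with $\epsilon\lambda_i\equiv\lambda_{i+1}$. Hence $\epsilon\lambda_i\equiv0$ on $\Mb_{i,2}$. The point class of any $\Mb_{h,k}$ is numerically a tautological multiple of $\lambda_h$. Therefore $\epsilon$ has degree zero on the following curves.

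For $2\le h\le i$, attach a fixed irreducible one-nodal curve of genus $i+1-h$ at a moving point of a fixed smooth curve of genus $h$. This shows that every separating divisor has coefficient zero. A fibre of $\Mb_{i,2}\to\Mb_{i,1}$ has $\lambda=0$ and $\delta_0=-2i$, so $b_0=0$.

Finally $\lambda_1\lambda_i\not\equiv0$ in genus $i$, as one sees on $\Mb_{2,i-2}\times(\Mb_{1,1})^{i-2}$. Thus $\epsilon=0$, a contradiction.
\end{proof}

\section{Failure of Poincar\'e duality for $\M^{\ch_{2i-1}}_{g,n}$}\label{s:ch}

By Lemma \ref{l:div} it is enough to show that $\ch_{2i-1}$ does not divide $\ch_{2i+1}$ numerically. For $i\ge4$ we do this in genus $i+1$. For $i=2,3$ we must pass to genus $i+2$.

On $\M_4$ and $\M_5$ the class $\kappa_2$ is a multiple of $\lambda^2$ \cite{F2}, and all divisor classes on normalized boundary divisors are tautological. In these two genera we may therefore omit $\kappa_2$ from the generators of $R^2$.

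\begin{lemma}\label{l:one}
Let $h\ge3$, and suppose $\epsilon\in R^2(V)$ satisfies $\epsilon\sim0$ on $\C_h^2$ and on $\Delta_1$. If $h\ge4$, then $\epsilon=0$. If $h=3$, then $\epsilon$ is a multiple of
\[
\epsilon_0=-30\lambda^2+8\lambda\delta_0+36\lambda\delta_1+\delta_0^2-\delta_0\delta_1+12\delta_1^2.
\]
\end{lemma}
\begin{proof}
Put $m=2h-2$. By \eqref{e:pull} we can write
\[
\epsilon=a\kappa_2+b\lambda^2+c_0\lambda\delta_0+c_1\lambda\delta_1+q_0\delta_0^2+p\,\delta_0\delta_1+q_1\delta_1^2,
\]
with $a=0$ if $h\le4$. The classes $K$ and $\lambda$ on $\C_h$ are independent modulo $\sim$, so the coefficient of $x$ on $\Delta_1$ gives
\begin{equation}\label{e:x}
2b+12c_0=c_1=2q_1-12p.
\end{equation}
On $\C_h^2$ we have $\epsilon=AK_1\Delta+B\lambda\Delta+2q_0K_1K_2+f_1+f_2$. Here $A=a+4q_0-q_1$, $B=c_1-2c_0$, and $f_1,f_2$ are the two pullbacks of
\[
f=(a+q_0)K^2-c_0\lambda K+\tfrac12(a\kappa_2+b\lambda^2).
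\]
In this formula and the rest of the proof, $\kappa$ classes come from $\M_h$, where $\kappa_1=12\lambda$.

Let $\pi\colon\C_h\to\M_h$. Push $\epsilon$ forward to the first factor, restrict it to the diagonal, and push $K_2\epsilon$ forward to the first factor. This gives
\begin{align}
(A+2mq_0)K+B\lambda+\pi_*f&\sim0,\label{e:1}\\
(2q_0-A)K^2-B\lambda K+2f&\sim0,\label{e:2}\\
AK^2+(B+24q_0)\lambda K+mf+\pi_*(Kf)&\sim0.\label{e:3}
\end{align}
From \eqref{e:1} and the pushforward of \eqref{e:2} we obtain
\[
A=-2mq_0,\qquad (m+2)B=24(m+1)q_0,\qquad mc_0=12(a+q_0)+B.
\]
When $a=0$, these equations and \eqref{e:x} express every coefficient as a multiple of $q_0$. For $h=3$ the result is $\epsilon=q_0\epsilon_0$.

For $h\ge4$ normalize the socle evaluation on $\C_h$ by $\int K^{h-1}=1$, and put $P=(m^2-1)(m-3)$. By \eqref{e:hodge},
\begin{gather*}
I_1=\int\kappa_1K^{h-2}=\frac{m^2-4}3,\qquad I_2=\int\kappa_2K^{h-3}=\frac P{15}-1,\\
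I_{11}=\int\kappa_1^2K^{h-3}=\frac{(m+2)P}9-2I_1-I_2-2.
\end{gather*}
For $h=4$, relation \eqref{e:2} reads $q_0(16K^2-32\lambda K-17\lambda^2)\sim0$. Its product with $K$ has degree $-20q_0$, so $\epsilon=0$.

Let $h\ge5$. There is no relation $K^2\sim c\lambda K+\pi^*w$. Indeed, pushing forward such a relation and its product with $K$ would put it in the form $m^2K^2-m\kappa_1K-m\kappa_2+\kappa_1^2\sim0$, whereas
\[
m^2-mI_1-mI_2+I_{11}=\tfrac2{45}(m+1)(m+2)(m-4)(m-6)\ne0.
\]
Eliminating $f$ between \eqref{e:2} and \eqref{e:3} leaves $K^2$ with coefficient $-m(m+3)q_0$. Hence $q_0=0$. Then \eqref{e:2} gives $a=0$, and so $\epsilon=0$.
\end{proof}

\begin{lemma}\label{l:two}
For $i=2,3$, no $\epsilon\in R^2(\Mb_{i+2})$ satisfies $\epsilon\ch_{2i-1}\equiv\ch_{2i+1}$.
\end{lemma}
\begin{proof}
In a family of curves, a node $e$ has a class $\ell_e$. It is the divisor along which the node appears, or $-\psi-\psi'$ if the node is present throughout. Call a node \emph{elliptic} if it cuts off a tail of arithmetic genus $1$. Discarding strata on which $\ch_{2i-1}$ vanishes, write
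\[
\epsilon=b\lambda^2+c_0\lambda\delta_0+c_1\lambda\delta_1+\sum_eq_e\ell_e^2+\sum_{\{e,f\}}p_{ef}\ell_e\ell_f+\xi_*(L\otimes1+1\otimes L').
\]
Here $\xi$ is the gluing map from $\Mb_{i,1}\times\Mb_{2,1}$, and $L=L'$ if $i=2$. The sums run over nonseparating and elliptic nodes, for which $q_e=q_0$ and $q_e=q_1$ respectively. The coefficient $p_{ef}$ is
\begin{itemize}
\item $p_*$ or $p_{00}$ for two nonseparating nodes which together do or do not disconnect the curve;
\item $p_{10}$ or $p_{01}$ for an elliptic node and a nonseparating node inside or outside its tail;
\item $p_{11}$ for two elliptic nodes.
\end{itemize}

Fix a smooth curve $C$ of genus $i$ and put $m=2i-2$. Each test surface below consists of curves having a component with normalization $C$. It lies in a stratum on which $\ch_{2i+1}=0$, and its class there is numerically a tautological multiple of $\ch_{2i-1}$. (If $i=2$, the term $\ch_3$ from a second genus $2$ vertex drops out for dimension reasons.) So $\epsilon$ has degree zero on each surface.

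First use the surfaces $C\times\Gamma$, where $\Gamma$ is a tautological curve class on $\Mb_{2,1}$. They give $L'=q_2\psi$, where $-q_2$ is the coefficient of $\psi$ in $L$. Thus the last term of $\epsilon$ is
\[
q_2\,\xi_*(1\otimes\psi-\psi\otimes1)+c\,\xi_*(\lambda\otimes1),
\]
with $q_2=c=0$ if $i=2$.

Next, the coefficient of $x$ in the pullback of $\epsilon$ to $\Mb_{i+1,1}\times\Mb_{1,1}$ is killed numerically by $\ch_{2i-1}$. It is a combination of $\psi$, $\lambda$, $\delta_0$ and the divisor of unmarked elliptic tails. Push it forward to $\Mb_{i+1}$, both alone and multiplied by $\psi$. The statement after \eqref{e:pull} then shows that all four coefficients vanish:
\begin{equation}\label{e:four}
c_1=2q_1-12p_{10}=2b+12c_0=p_{11}-12p_{01},\qquad p_{01}=c_0+12p_{00}.
\end{equation}

Now consider seven further surfaces.
\begin{enumerate}
\item[(a)] Two fixed elliptic tails are attached at two moving points of $C$.
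\item[(b)] A fixed elliptic bridge joins two moving points of $C$.
\item[(c)] A bridge varying in $\Mb_{0,4}\to\Mb_{1,2}$ joins a fixed and a moving point of $C$.
\item[(d)] A curve varying in $\Mb_{1,2}$ joins a fixed point of $C$ to a fixed elliptic tail.
\item[(e)] A rational component joins a fixed point of $C$ to both markings of a curve varying in $\Mb_{1,2}$.
\item[(f)] Points $z_1,z_2\in C$ are glued, a fixed elliptic tail is attached at $z_3$, and only $z_1$ is fixed.
\item[(g)] As in (f), but only $z_3$ is fixed.
\end{enumerate}
The following data suffice to compute the degrees. On $C\times C$ we have $\psi_1^2=m$ and $\psi_1\psi_2=m^2+m$. On $\Mb_{1,2}$, with separating divisor $D$, we have $\psi_k=\lambda+D$, $\delta_0=12\lambda$, $\lambda^2=\psi_kD=0$ and $\lambda D=\frac1{24}$. The point with two nonseparating nodes has degree $\frac12$.

In (f) and (g) the surface is $C\times C$ blown up where the three points meet. Let $D_{kl}$ be the proper transform of $z_k=z_l$. Then $D_{12}$ is an elliptic node and $D_{13},D_{23}$ are nonseparating. The exceptional curve contributes $q_2$. The two permanent nodes have classes $-s-D_{13}-D_{23}$ and $-\psi_3$, where $s$ is pulled back by $(z_1,z_2)$.

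The resulting equations are
\begin{align*}
\text{(a)}\quad&2q_1+(m+1)p_{11}-q_2=0,\\
\text{(b)}\quad&2q_0+(m+1)p_*-q_2=0,\\
\text{(c)}\quad&2q_0+p_*-p_{01}=0,\\
\text{(d)}\quad&12(p_*-2q_0-p_{01}+p_{10})-q_2=0,\\
\text{(e)}\quad&c_1-2c_0-22q_0-q_1+p_*-12p_{00}+12p_{10}=0,\\
\text{(f)}\quad&(m+2)(2q_0-p_*)+(m+2)^2p_{01}+mq_1-(m+1)p_{11}+q_2=0,\\
\text{(g)}\quad&(2m^2+8m+4)q_0-2(m+1)p_*+2(m+2)p_{01}-mq_1-p_{11}+q_2=0.
\end{align*}
Put $u=p_*-2q_0$ and $w=p_{01}$. Equations (a)--(d), (f) and \eqref{e:four} give
\[
q_1=u-(m+2)w,\qquad q_2=w+\tfrac m2(u+w),\qquad p_{11}=\tfrac{12}{m+2}u.
\]
For $m=2$, equation (a) becomes $u=w$, and then (g) becomes $8w=0$. For $m=4$ they become $2u=3w$ and $12w=0$. So $u=w=0$, and (e) together with \eqref{e:four} kills all remaining coefficients except $c$. If $i=3$, the class $\epsilon$ now restricts to $-c\lambda K$ on $\C_3\times\{\mathrm{pt}\}$, so $c=0$. Thus $\epsilon\ch_{2i-1}=0$, a contradiction.
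\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ch}]
By Lemma \ref{l:points} we may take $n=0$. Suppose $\Ker^{d-2}=0$. If $i\ge4$, apply Lemma \ref{l:div} with $g'=i+1$. As $\ch_{2i+1}$ vanishes on the boundary of $\Mb_{i+1}$, the class $\epsilon$ contradicts Lemma \ref{l:one}. If $i\le3$, then $g\ge i+2$, and the choice $g'=i+2$ contradicts Lemma \ref{l:two}.
\end{proof}

\section{Local systems in genus $3$ and $4$}\label{s:local}

From now on $g\in\{3,4\}$ and $h=g-1$. Put $V_n=\M^{\ch_{2h-1}}_{g,n}$, $V=V_0$ and $V^{\ct}=V\smallsetminus\Delta_0$. We split the pairing on $V_n$ according to symplectic local systems and compute it on boundary classes. We then decide whether certain classes supported on $\Delta_1$ vanish on $V^{\ct}$.

Cohomology has complex coefficients, and Tate twists are suppressed. We write $PH^*$ for the pure, or lowest weight, part. The local system $\V_\mu$ is attached to the irreducible representation $V_\mu$ of the symplectic group. Let $\gamma\in PH^1(\M_g^{\ct},\V_{1,1,1})$ be the class of the Johnson homomorphism. We use two sets of known results.
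\begin{enumerate}
\item[(I)] \cite{CL,CLP} The space $PH^*(\M_{k,n})$ is tautological for $k=1$, $n\le10$, for $k=2$, $n\le9$, and for $k=3,4$, $n\le11$. On $\Mb_{k,n}$ one has $A^*=R^*\cong H^*$ for $k\le1$, $n\le10$, and for $k=3$, $n\le8$.
\item[(II)] \cite{PTY} The tautological classes in $H^j(\M_k,\V_\mu)$ are spanned by components of $\gamma^j$. In particular they vanish if $\mu_1>j$. In genus $2$ they are the constants, and in genus $3$ they have basis $1,\gamma,\lambda$. In these two genera the socle pairing is perfect for each $\V_\mu$, and the tautological rings of $\C_k^n$ and $\M^{\rt}_{k,n}$ are Gorenstein.
\end{enumerate}

Assume $n\le6$ if $g=3$, and $n\le9$ if $g=4$. Applying (I) to each stratum shows that $R^*(V_n)$ spans $PH^*(V_n)$.

Let $\F_\mu$ be the sheaf-theoretic direct image of $\V_\mu$ from $V^{\ct}$ to $V$. Since $\Delta_0$ is smooth, this is the intersection complex. By the decomposition theorem for $\pi\colon V_n\to V$, the complex $R\pi_*\mathbb C$ is a sum of shifts of the $\F_\mu$ with $|\mu|\le n$, all of which occur, and of a pure complex $\mathcal G$ supported on $\Delta_0\cup\Delta_1$.

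The class $\ch_{2h-1}$ lifts to $H_c^*(V)$. The pairing on $PH^*(V_n)$ is perfect exactly when cup product with this lift maps $PH^*$ injectively to the top weight quotient of $H^*_c$. This condition can be checked on each summand. For $\F_\mu$ it says that $PH^j(V,\F_\mu)$ and $PH^{2g-j}(V,\F_\mu)$ are paired perfectly for all $j$.

\subsection{Boundary classes}
Write the standard representation of $\mathrm{Sp}_{2g}$ as $H=H'\oplus E$ with $\dim E=2$. We realize $V_\mu$, for $\mu$ with at most three rows, inside the ring of polynomial functions on isotropic triples $(u_1,u_2,u_3)\in H^3$. It is the space of $\mathrm{GL}_3$ highest weight vectors of weight $\mu$.

Let $u_k'$ be the $H'$ component of $u_k$, and let $y_k,z_k$ be its coordinates in $E$. Put
\[
\omega_{kl}=\langle u_k',u_l'\rangle=y_lz_k-y_kz_l,\qquad \omega=\omega_{12}.
\]
The $\mathrm{SL}(E)$-invariants are the polynomials in the $u_k'$. Those in $V_\mu$ form a local system $M$ on $\M_h$.

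Let $\chi\in H^1(\C_h,H')$ be the class of the Abel--Jacobi section $z\mapsto z-K/(2h-2)$. On $\C_h^2$ let $\sigma$ and $\nu$ be the sum and the difference of its two pullbacks. We write $\chi_k=\langle\chi,u_k\rangle$, and likewise $\sigma_k$ and $\nu_k$. With a suitable sign for the symplectic form, Morita's formulas \cite{Mo} read
\begin{equation}\label{e:morita}
-\langle\chi,\chi\rangle=\frac{h}{h-1}K-\frac{\kappa_1}{(2h-2)^2},\qquad-\langle\nu,\nu\rangle=s.
\end{equation}
On a fibre $C$ we have $\chi_k\chi_l=-\omega_{kl}[\mathrm{pt}]$.

Let $d_k$ be the odd derivation which differentiates $u'_k$ in the direction $\nu$. Thus $d_k\omega_{kl}=\nu_l$ for $l\neq k$, and $d_k\nu_k=s$. Define
\[
R_k=\nu_k-\tfrac12\sum_l\omega_{kl}d_l,\qquad
T=-s+\sum_kR_kd_k=-s+\sum_k\nu_kd_k+\sum_{k<l}\omega_{kl}d_kd_l.
\]
Let $\iota_0,\iota_1$ be the inclusions of $\Delta_0,\Delta_1$ in $V$. Pullbacks of classes along them will always be projected to the coefficients $M$.

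\begin{lemma}\label{l:gysin}
Let $|\mu|\le9$. A class $\alpha\in PH^{j+2}(V,\F_\mu)$ which vanishes on $\M_g$ has the form
\[
\alpha=\iota_{0*}\beta_0+\iota_{1*}\beta_1,\qquad\beta_0\in PH^j(\C_h^2,M)^{S_2},\quad\beta_1\in PH^j(\C_h,M).
\]
If $\alpha$ vanishes on $V^{\ct}$, one can take $\beta_1=0$. Moreover
\begin{equation}\label{e:restr}
\iota_1^*\alpha=12x\,\beta_0|_\Delta-(K+x)\beta_1,\qquad(\iota_0^*\alpha)|_{C\times C}=T\beta_0+\Delta\beta_1.
\end{equation}
If $h=2$ and $|\mu|\le5$, then $\iota_{0*}$ kills the classes $R_kf$ with $f$ pure and anti-invariant under $S_2$. In particular it kills the image of $T+s$.
\end{lemma}
\begin{proof}
Up to a scalar, the logarithm of the monodromy around $\Delta_0$ is $N=\sum z_k\,\partial/\partial y_k$. We have $\iota_0^*\F_\mu=\ker N$ and $\iota_0^!\F_\mu=\coker N[-2]$. The system $M$ is the top weight quotient of $\ker N$ and the lowest weight subsystem of $\coker N$.

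Along $\Delta_1$ the system $M$ is a direct summand. The other summands involve $\Sym^rE$ with $0<r\le9$. These have no pure cohomology on $\M_{1,1}$, because there are no cusp forms of weight below $12$. The first two assertions now follow from the Gysin sequences. All terms of \eqref{e:restr} other than $T\beta_0$ follow from \eqref{e:pull}.

Near $\Delta_0$, the system $\V_\mu$ comes from the rank one boundary of $\A_g$. On the normal circle bundle over $C\times C$ it is therefore pulled back from the Heisenberg manifold over the Jacobian of $C$, along the difference map. Represent $\nu$ by the pullback of an invariant form, and let $\vartheta$ be a connection form with $d\vartheta=-s$. The flat connection is
\[
\nabla=d+\mathfrak d+\vartheta N,\qquad \mathfrak d=\sum_k\Big(\nu_k\frac{\partial}{\partial y_k}+z_kd_k\Big).
\]
The scalar on $\mathfrak d$ is normalized by conjugation in $\mathrm{SL}(E)$. The scalar on $N$ is then forced by $\mathfrak d^2=sN$.

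For $f$ with values in $M$ we have
\begin{equation}\label{e:conn}
\mathfrak d(y_kf)=R_kf+\tfrac12N\Big(\sum_ly_ky_ld_lf\Big).
\end{equation}
Since the $d_k$ anticommute, $\nabla(\vartheta\beta_0+\sum y_kd_k\beta_0)=T\beta_0$. This computes the connecting map from $H^j(\coker N)$ to $H^{j+2}(\ker N)$, which is $\iota_0^*\iota_{0*}$.

Finally, $S_2$ acts on $E$ by $-1$. So for anti-invariant $f$, the product $y_kf$ defines a class on $\Delta_0$ with coefficients in $(\coker N)/M$. Its image in $H^*(\Delta_0,M)$ under the connecting map is pure and is killed by $\iota_{0*}$. By \eqref{e:conn} this image equals $R_kf$ on a fibre. For $h=2$, (I) and (II) show that pure classes are determined on a fibre.
\end{proof}

We record the values of $T$ that we need. On $C\times C$ put $\tau_k=\frac12\Delta\sigma_k$. Then
\begin{gather*}
s\sigma_k=(2h+2)\tau_k,\qquad \nu_l\,d_k\sigma_k=-2h\tau_l,\qquad s\nu_k\nu_l=-\tfrac1{2h}s^2\omega_{kl},\\
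\nu_k\nu_l\sigma_r=-\omega_{kl}\tau_r-\omega_{kr}\tau_l+\omega_{lr}\tau_k.
\end{gather*}
Write $\hat\sigma=\sigma_1\omega_{23}+\sigma_2\omega_{31}+\sigma_3\omega_{12}$, and define $\hat\nu$ and $\hat\tau$ in the same way. Substitution gives
\begin{equation}\label{e:T}
\begin{aligned}
T\omega^a&=(a+1)(a\nu_1\nu_2\omega^{a-1}-s\omega^a),& T\hat\sigma&=-(2h+2)\hat\tau,\\
T(s\omega^a)&=-(a+1)\big(1+\tfrac a{2h}\big)s^2\omega^a,&T(\hat\sigma\omega)&=-(4h+6)\hat\tau\omega,\\
T(\sigma_1\omega^a)&=-2(a+1)(a+2h+1)\tau_1\omega^a,\quad&R_1\hat\nu&=2\nu_1\hat\nu.
\end{aligned}
\end{equation}

\subsection{Classes of compact type}
The outcome depends on the classes
\begin{align*}
A_a&=\iota_{1*}(\lambda^{h-2}\chi_1\omega^a)\in H^{2h-1}(V^{\ct},\V_{a+1,a}),\\
B_a&=\iota_{1*}(\lambda^{h-2}K\omega^a)\in H^{2h}(V^{\ct},\V_{a,a}).
\end{align*}

\begin{lemma}\label{l:gamma}
If $a\ge1$ and $A_a=0$, then $B_a=B_{a+1}=0$. If $g=3$, then $A_1=0$.
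\end{lemma}
\begin{proof}
View $\gamma$ as a primitive alternating trilinear form, and define $w$ by $\langle w,\cdot\rangle=\gamma(u_1,u_2,\cdot)$. This vector is orthogonal to $u_1$ and $u_2$. So differentiating $u_k$ in the direction $w$ defines an operator $D_k$ on functions of isotropic pairs. It is a component of multiplication by $\gamma$.

Restrict to a fibre $C\subset\Delta_1$. By Johnson's formula for bounding pair maps \cite{J}, the class $\gamma$ is there a nonzero multiple of the primitive part of $\chi\wedge\omega_E$, where $\omega_E$ is the symplectic form of $E$. After rescaling,
\[
w=\chi_1\bar pu_2-\chi_2\bar pu_1-\omega\chi,\qquad \bar p=\mathrm{pr}_E-\tfrac1h.
\]
A direct computation gives
\begin{gather*}
D_2\omega^a=\tfrac{h-1}h\,a\,\chi_1\omega^a,\qquad
D_1(\chi_1\omega^a)=\tfrac{h-1}h(2h+2+a)\chi_1\chi_2\omega^a,\\
\langle w,w\rangle=(2h-2)\chi_1\chi_2\omega.
\end{gather*}
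By (II), the class $\lambda^{h-2}$ kills all tautological classes on $\C_h$ which vanish on a fibre. Hence $D_1$ sends $A_a$ to a nonzero multiple of $B_{a+1}$. By Poincar\'e duality on $C$, the transpose of $D_2$ sends $A_a$ to a nonzero multiple of $B_a$. This proves the first claim.

Let $g=3$. The class $\langle w,w\rangle\in PH^2(V^{\ct},\V_{2,2})$ vanishes on $\M_3$ by (II), and it is nonzero on $C$. It is therefore a nonzero multiple of $\iota_{1*}\omega^2$. The transpose of $D_1$ sends $\iota_{1*}\omega^2$ to a nonzero multiple of $A_1$. So $A_1$ is the image of $\gamma^3$ under an equivariant map $\bigwedge^3V_{1,1,1}\to V_{2,1}$.

The source has dimension $364$. It has the highest weight $(1,1,1)+(1,1,-1)+(1,0,0)$, so it contains $V_{3,2}$, which has dimension $350$. As $\dim V_{2,1}=64$, the map is zero.
\end{proof}

\begin{lemma}\label{l:cusp}
If $g=3$, then $B_3\ne0$. If $g=4$, then $B_5\neq0$, and hence $A_4\ne0$.
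\end{lemma}
\begin{proof}
Let $a=3$ or $a=5$ respectively. Let $P\in H^{2g-2}(\A_g,\V_{a,a})$ be the Gysin image of the section $\omega^a$ over $\A_1\times\A_{g-1}$. The Torelli map from $V^{\ct}$ to $\A_g\smallsetminus W$ is proper, where $W$ is the image of $\A_1^3$ or of $\A_2\times\A_2$ respectively. Since $\M_h\to\A_h$ is dominant and generically finite, $B_a$ pushes forward to a nonzero multiple of $\lambda^{g-3}P$.

Restriction from $\A_g$ to $\A_g\smallsetminus W$ is injective in the relevant degree. For $g=3$ this holds because $W$ has codimension $3$. For $g=4$, the kernel in degree $8$ comes from vectors of $V_{5,5}$ invariant under $(\mathrm{Sp}_4\times\mathrm{Sp}_4)\rtimes S_2$. The invariants of $\mathrm{Sp}_4\times\mathrm{Sp}_4$ are spanned by the fifth power of the symplectic form of one factor, on which $S_2$ acts by $-1$. So it suffices to prove that $\lambda^{g-3}P\ne0$ on $\A_g$. We compute the constant term of $P$ at the rank two boundary.

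Write $H_\Z=\Lambda\oplus H''\oplus\Lambda^*$, where $\Lambda=\langle e_1,e_2\rangle$ is isotropic. Let $U$ be the unipotent radical of the stabilizer of $\Lambda$. Its Lie algebra is
\[
\mathfrak u=\Sym^2\Lambda\oplus\Lambda H''\subset\Sym^2H=\mathfrak{sp}(H).
\]
In horospherical coordinates Siegel space is $U(\R)\times\R_{>0}\times\mathbb H_1\times\mathbb H_{g-2}$. The factor $\mathbb H_1$ records the conformal class of the Hodge metric on $\Lambda$, and $\Lambda$ shrinks as the coordinate $t\in\R_{>0}$ grows.

Let $G=\mathrm{SL}(\Lambda)\times\mathrm{Sp}(H'')$. Choose a contractible $G$-stable open set $\Omega\subset\mathbb H_1\times\mathbb H_{g-2}$ which is relatively compact modulo $G$. Fix $t$ so large that, on $U(\R)\times\{t\}\times\Omega$, the lattice $\Lambda$ is generated by vectors shorter than all vectors of $H_\Z\smallsetminus\Lambda$.

Branches of the product locus correspond to unimodular planes $E\subset H_\Z$. Along a branch, the projection to $E$ is integral and does not increase length. If the branch meets our region, this projection therefore preserves $\Lambda$. Up to $U(\Z)\rtimes G$ there are then two kinds of branch, both transverse to the slice $\{t\}$.
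\begin{itemize}
\item $E\subset H''$. The branch has codimension $4$ in the direction of $U(\R)$.
\item $E=\langle e_1,e_1^*\rangle$. The branch is $U_E(\R)\times\{0,\infty\}\times\mathbb H_{g-2}$. Here $\{0,\infty\}$ is the geodesic on which $e_1\perp e_2$, and $U_E$ is the stabilizer of $E$. The quotient $\mathfrak u/\mathfrak u_E$ is spanned by $e_1e_2$ and $e_1H''$, and has dimension $2g-3$.
\end{itemize}

Averaging over $U(\Z)\backslash U(\R)$ is a chain map to $G$-equivariant currents on $\Omega$ with values in the Lie algebra complex $C^*(\mathfrak u,V_{a,a})$. Put $\ell=Xe_1+Ye_2$ and $\ell'=Ye_1^*-Xe_2^*$. The nilpotent subalgebra spanned by $\ell^2$ and $\ell H''$ has dimension $2g-3$, and it kills $\ell$ and $\ell'$. For a symplectic basis $b_j$ of $H''$, the rule
\[
c\longmapsto c(\ell^2,\ell b_1,\dots,\ell b_{2g-4})\big|_{(u_1,u_2)=(\ell,\ell')}
\]
therefore kills coboundaries. It defines a $G$-equivariant chain map to the binary forms of degree $2g+2a-2$, placed in degree $2g-3$.

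Apply these two maps to the current representing $P$. Branches of the first kind give zero, since $2g-3\ne4$. For the second kind, the transverse volume form gives $XY\cdot X^{2g-4}$ and the section $\omega^a$ gives $(XY)^a$, up to nonzero constants. So the image of $P$ is a nonzero multiple of the modular symbol
\[
\{0,\infty\}\otimes X^{2g+a-3}Y^{a+1}\in H^1(\mathrm{SL}_2(\Z),\Sym^{2g+2a-2}),
\]
tensored with $1\in H^0(\A_{g-2})$.

The weight $2g+2a$ is $12$ or $18$, so there is a cuspidal eigenform $F$ of this weight. Its pairing with the symbol is a nonzero multiple of $L(F,2g+a-2)$. This value is nonzero, because $2g+a-2>g+a+\frac12$ lies in the range of absolute convergence of the Euler product.

Finally, on our region $\lambda$ is pulled back from $\A_{g-2}$, and $\lambda\ne0$ in $H^2(\A_2)$. The K\"unneth formula gives $\lambda^{g-3}P\neq0$. The claim about $A_4$ follows from Lemma \ref{l:gamma}.
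\end{proof}

\section{Poincar\'e duality in genus $3$ and $4$}\label{s:low}

We now prove Proposition \ref{p:low} in three parts.

\begin{proof}[Failure for $g=3$, $n\ge6$ and for $g=4$, $n\ge9$]
By Lemma \ref{l:points} we may take $(g,n)=(3,6)$ or $(4,9)$. Let $\mu=(3,3)$ or $(5,4)$ respectively. If $R^*(V_n)$ is Gorenstein, then the pairing on $PH^*(V_n)$ is perfect, and hence so is the pairing for $\F_\mu$.

By Lemma \ref{l:cusp}, the image of $\iota_{0*}$ is a proper subspace of $PH^{g+1}(V,\F_\mu)$. So some nonzero $\alpha\in PH^{g-1}(V,\F_\mu)$ is orthogonal to it. By (I) and (II), we have $\iota_0^*\alpha=0$, and $\alpha$ vanishes on $\M_g$ because $\mu_1>g-1$.

Write $\alpha$ as in Lemma \ref{l:gysin}. For $g=3$, both $\beta_0$ and $\beta_1$ are multiples of $\omega^3$. For $g=4$ they are multiples of $\sigma_1\omega^4$ and $\chi_1\omega^4$. Here we use that $\mu$ has two rows, so $M$ does not contain $\V_{1,1,1}$.

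Restricting to $\Delta_0\cap\Delta_1$ gives $K\beta_1=0$ by \eqref{e:restr}. This forces $\beta_1=0$. For $g=3$ this is clear. For $g=4$ it holds because $K\langle\chi,\chi\rangle$ pushes forward to $-15\lambda\ne0$ on $\M_3$, by \eqref{e:morita}. Then $T\beta_0=0$, and \eqref{e:T} gives $\beta_0=0$. This contradicts $\alpha\neq0$.
\end{proof}

\begin{proof}[Duality for $g=3$, $n\le5$]
By (I), the cycle class map is an isomorphism for $\Mb_{3,n}$ and for the normalized closed strata outside $V_n$. Comparing the excision and Gysin sequences gives $R^*(V_n)\otimes\mathbb C\cong PH^*(V_n)$. We check each summand.

First consider $\mathcal G$. The preimage $Z$ of $\Delta_0\cup\Delta_1$ has a finite cover $\tilde Z$, the disjoint union of $\M^{\rt}_{2,n+2}$ and of spaces $\M^{\rt}_{2,k+1}\times\Mb_{1,n-k+1}$. The pairing on $PH^*(\tilde Z)$ is perfect by (I) and (II). The complex $\mathcal G$ is a summand of $R\pi_*\mathbb C_Z$ and is pure of weight $0$. The cone of $R\pi_*\mathbb C_Z\to R\pi_*\mathbb C_{\tilde Z}$ has weights at most $0$, so the retraction onto $\mathcal G$ extends to $R\pi_*\mathbb C_{\tilde Z}$. Thus $\mathcal G$ is a summand of the latter complex, and it contributes no kernel.

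Now let $\alpha\in PH^{j+2}(V,\F_\mu)$ be in the kernel, with $|\mu|\le5$. Mumford's relations give $6\lambda^2\ch_3=-2\lambda_2\lambda_3$, so $\alpha$ vanishes on $\M_3$ by (II). Also by (II), the pairings on $\Delta_0$ and $\Delta_1$ are perfect, so both expressions in \eqref{e:restr} vanish. For any presentation of $\alpha$ as in Lemma \ref{l:gysin}, we obtain
\begin{equation}\label{e:ker}
\beta_1=12\beta_0|_\Delta,\qquad K\beta_1=0,\qquad(T+12\Delta)\beta_0=0.
\end{equation}

Pure classes on $\C_2^2$ are the symplectic invariants on a fibre. By the first fundamental theorem of invariant theory, the symmetric ones of highest weight $\mu$ with $|\mu|\le5$ are spanned by the following, where $0\le a\le2$ and $0\le b\le1$:
\[
\begin{array}{c|c|c|c|c}
j=0&j=1&j=2&j=3&j=4\\\hline
\omega^a&\sigma_1\omega^a,\ \hat\sigma\omega^b&
s\omega^a,\ \Delta\omega^a,\ \nu_1\nu_2\omega^b,\ \nu_1\hat\nu&
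\tau_1\omega^a,\ \hat\tau\omega^b&s^2\omega^a
\end{array}
\]

\emph{Case $j=0$.} The first two equations of \eqref{e:ker} give $\beta_1=\beta_0=0$.

\emph{Case $j=1$.} By \eqref{e:T}, the operator $T+12\Delta$ replaces $\sigma$ by $\tau$ and multiplies by a scalar. The scalars are $14,0,-18$ on $\sigma_1,\sigma_1\omega,\sigma_1\omega^2$, and $18,10$ on $\hat\sigma,\hat\sigma\omega$. Only $\mu=(2,1)$ remains. There $A_1=0$ by Lemma \ref{l:gamma}, so we may take $\beta_1=0$. Then $\beta_0|_\Delta=0$, and hence $\beta_0=0$.

\emph{Case $j=2$.} For $\mu=(2,1,1)$ the class $\beta_0$ is a multiple of $\nu_1\hat\nu=\frac12R_1\hat\nu$ and $\beta_1=0$, so $\alpha=0$.

Let $\mu=(a,a)$. We may again take $\beta_1=0$. For $a=1,2$ this is because $B_a=0$ by Lemma \ref{l:gamma}. For $a=0$ it follows by pairing $\alpha$ with $\lambda$, which restricts to $0$ on $\Delta_0$ and to $x$ on $\Delta_1$. Now $\beta_0|_\Delta=0$, so $\Delta\omega^a$ does not occur in $\beta_0$. After subtracting a multiple of $(T+s)\omega^a$, we may assume that $\beta_0$ is a multiple of $s\omega^a$. Since $T(s\omega^a)\ne0$, we get $\beta_0=0$.

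\emph{Cases $j=3,4$.} Here $\beta_1=0$. By \eqref{e:T}, every listed class other than $\hat\tau$ and $s^2$ lies in the image of $T+s$, and so is killed by $\iota_{0*}$. The class $\iota_{0*}s^2$ pairs nontrivially with $1$. The class $\iota_{0*}\hat\tau$ pairs nontrivially with the pure extension of $\gamma$ to $V$. Indeed, $\gamma$ is nonzero on the fibres $C\subset\Delta_1$, hence on $\Delta_0\cap\Delta_1$, so $\iota_0^*\gamma$ is a nonzero multiple of $\hat\sigma$.

In every case $\alpha=0$.
\end{proof}

\begin{proof}[Duality for $g=4$, $n=0$]
The socle degree is $4$. By \S\ref{s:back}, the space $R^1(V)$ has dimension $3$ and $\Ker^1(V)=0$.

By Lemma \ref{l:one}, an element of $\Ker^2(V)$ is a multiple of $\epsilon_0$. We have $5!\ch_5=\lambda_2\lambda_3-3\lambda_1\lambda_4$, and Mumford's relations give $5!\lambda^4\ch_5=8\lambda_2\lambda_3\lambda_4$. Using \eqref{e:pull}, we find
\[
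5!\int_{\Mb_4}\lambda^2\epsilon_0\ch_5=-240\int_{\Mb_4}\lambda_2\lambda_3\lambda_4-4\int_{\Mb_3}\lambda_1\lambda_2\lambda_3.
\]
Both integrals on the right are positive \cite{FP}, so $\Ker^2(V)=0$. It remains to prove $\dim R^3(V)\le3$.

We claim that $R^3(\M_4^{\ct})$ is spanned by pushforwards from $\M^{\ct}_{2,1}\times\M^{\ct}_{2,1}$ and from $\M^{\ct}_{2,2}\times\M_{1,1}^2$. The ring $R^*(\M_4^{\ct})$ is Gorenstein with socle in degree $5$ \cite[Theorem 2]{CLS}. So it suffices to show that a class $\eta\in R^2(\M_4^{\ct})$ orthogonal to all these pushforwards is zero.

In the notation of Lemma \ref{l:two}, with sums over elliptic nodes, write
\[
\eta=b\lambda^2+c\lambda\delta_1+q\sum\ell_e^2+p\sum\ell_e\ell_f+\xi_*(L\otimes1),\qquad L\in\langle\lambda,\psi\rangle.
\]
On $\M_{2,1}^{\ct}$ we have $\delta_1=5\lambda$ and $\lambda^2=0$. The part of $\xi^*\eta$ of bidegree $(1,1)$ gives $L=0$ and $2b+10c+25p=0$. The part of bidegree $(2,0)$ gives $p=2q$, and surface (a) gives $2q+3p=0$. Hence $\eta=c\lambda(\delta_1-5\lambda)$. Pairing with $\psi_1$ on $\M^{\ct}_{2,2}$ gives $c\int_{C\times C}\psi_1(\psi_1+\psi_2)=0$, so $c=0$. This proves the claim.

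Both strata are disjoint from $V$, so $R^3(V)$ restricts to zero on $V^{\ct}$. It therefore lies in the image of $A^2(\C_3^2)^{S_2}$. By (I) and (II), this space is dual to $R^1(\C_3^2)^{S_2}=\langle\lambda,s,\Delta\rangle$, which has dimension $3$.
\end{proof}

By Lemma \ref{l:points} and Proposition \ref{p:low}, there is an integer $n_0$ with $0\le n_0\le8$ such that $R^*(\M^{\ch_5}_{4,n})$ is Gorenstein exactly for $n\le n_0$. This integer is all that is missing from the classification for $i\le g-1$.

\begin{question}
Is $n_0=8$?
\end{question}

\end{document}
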